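\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_e}
\newcommand{\dom}{\operatorname{dom}}
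\newcommand{\sr}{\mathsf{s}}
\newcommand{\rg}{\mathsf{r}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Product systems over left cancellative categories]{Tensor algebras of product systems over left cancellative categories and their $\ca$-envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 46L08, 47L55, 47L40, 46L05}
\keywords{C*-envelope, product system, covariance algebra, left cancellative category, boundary quotient, essential groupoid C*-algebra}

\begin{abstract}
Let $P$ be a cancellative monoid, or more generally a cancellative small category, and let $X$ be any product system over $P$. We show that the $\ca$-envelope of the tensor algebra $\T_X^+$ is a covariance algebra whose norm is an explicit limit of Fock space norms. It is also co-universal for the representations of $X$ that satisfy one orthogonality relation and admit a gauge expectation. No embedding of $P$ in a group is required. For a left cancellative $P$, we prove that this description is valid for every $X$ precisely when $P$ is right cancellative. Without right cancellation we obtain the $\ca$-envelope from any solution of a linear extremal problem. As an application we settle a question of X.~Li. The $\ca$-envelope of the operator algebra of a cancellative small category is the essential $\ca$-algebra of its boundary groupoid. This is the boundary quotient when the category is finitely aligned, but there is a cancellative monoid for which the two algebras are not isomorphic.
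\end{abstract}

\maketitle

\section{Introduction}

The $\ca$-envelope, proposed by Arveson \cite{Arv69} and constructed by Hamana \cite{Ham79}, is the smallest $\ca$-algebra that a given operator algebra can generate. Its construction gives little indication of how to compute it. Tensor algebras are one of the few large classes for which the computation has been carried out, and the answers have provided a principled way of choosing Cuntz-type relations.

The main result of this paper, Theorem~\ref{T:main}, computes the $\ca$-envelope of the tensor algebra of an arbitrary product system over an arbitrary cancellative small category. Theorem~\ref{T:sharp} shows that this is the exact range in which the answer is a covariance algebra, and Theorem~\ref{T:maximal} treats all the remaining left cancellative categories. Left cancellation is the standing condition under which the Fock representation is defined. We now place these results in context.

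For a single $\ca$-correspondence, Katsoulis and Kribs \cite{KK06}, completing work begun by Muhly and Solel \cite{MS98}, proved that the $\ca$-envelope of the tensor algebra is the Cuntz--Pimsner algebra. Dor-On and Katsoulis \cite{DK20} extended this to compactly aligned product systems over abelian, lattice ordered groups. They identified the $\ca$-envelope with the co-universal algebra of Carlsen, Larsen, Sims and Vittadello \cite{CLSV11} and with Sehnem's covariance algebra \cite{Seh19}. After further progress in \cite{DKKLL22, KKLL22}, Sehnem \cite[Theorem 5.1]{Seh22} proved that for every product system over a submonoid of a group the $\ca$-envelope is the reduced covariance algebra. Brix, Bruce and Dor-On \cite{BBD26} gave a second proof by showing that normal coactions extend to the $\ca$-envelope. For one-dimensional fibres they also handled subcategories of groupoids and cancellative right LCM monoids. To our knowledge these are the most general results to date. All of them rely on a grading by a group, and for a general cancellative monoid no such grading separates the fibres.

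Our argument uses no group. To a finite family $\Y$ of constructible right ideals we attach a submodule $\F_\Y$ of the Fock module, modelled on the submodules that define strong covariance in \cite{Seh19}. We prove that for cancellative $P$ the norm in the $\ca$-envelope of \emph{every} element $b$ of the Toeplitz algebra is
\begin{equation}\label{eq:intro}
\inf_{\Y}\ \big\|\, b|_{\F_\Y} \big\| .
\end{equation}
The reason is that any polynomial in the creation operators and their adjoints is moved into the tensor algebra when it is multiplied on the right by the creation operator of a vector in a suitable $\F_\Y$. In \cite{Seh19} a limit like \eqref{eq:intro} is used on the fixed point algebra of the gauge coaction, and the explicit description of the Shilov ideal in \cite[Corollary 5.3]{Seh22} carries an additional hypothesis such as exactness. Formula \eqref{eq:intro} needs none. The co-universal property that we obtain asks only for an orthogonality relation between pairs of vectors, and a completely positive map takes the place of the coaction.

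In Section~\ref{S:left} we remove right cancellation. We show that whenever it fails there is a product system for which \eqref{eq:intro} vanishes on a non-zero element of the tensor algebra. We then determine the $\ca$-envelope for every left cancellative $P$ and every $X$. It is given by the Stinespring representation of any gauge expectation that is maximal on the commuting projections associated with the constructible ideals. This description is extremal and is not a closed formula. Example~\ref{E:convex} shows that the answer does depend on convex geometry, already for a finite category.

Section~\ref{S:Li} contains our application. X.~Li asked whether the $\ca$-envelope of the operator algebra of a left cancellative small category is its boundary quotient, that is, the reduced $\ca$-algebra of its boundary groupoid \cite[Question 1.2]{BBD26}. The answer is positive for the two classes treated in \cite{BBD26}. We prove that for every cancellative category the $\ca$-envelope is the \emph{essential} $\ca$-algebra of that groupoid. Hence the answer is positive for all finitely aligned cancellative categories. In Section~\ref{S:examples} we show that it is negative in general, even for cancellative monoids: in Example~\ref{E:monoid} the $\ca$-envelope is simple and the boundary quotient is not.

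\section{Preliminaries}

\subsection{Operator algebras and $\ca$-envelopes}

We refer to \cite{BLM04, Pau02} for the general theory. Suppose that a norm closed algebra $\mathfrak A$ generates the $\ca$-algebra $\B$. An ideal $I$ of $\B$ is a \emph{boundary ideal} if $\B\to\B/I$ is completely isometric on $\mathfrak A$. There is a largest boundary ideal, the \emph{Shilov ideal}, and the quotient by it is the $\ca$-envelope $\cenv(\mathfrak A)$.

We abbreviate ``completely positive and contractive'' to c.c.p., and we use two standard facts.
\begin{enumerate}
\item[(E1)] A completely contractive homomorphism from a closed subalgebra of a $\ca$-algebra $\B$ into $B(K)$ extends to a c.c.p.\ map on $\B$. So does a c.c.p.\ map from a $\ca$-subalgebra of $\B$ into $B(K)$. This follows by adjoining a unit \cite{Mey01} and applying Arveson's extension theorem \cite{Arv69}.
\item[(E2)] A c.c.p.\ map $\Phi$ satisfies $\Phi(a)^*\Phi(a)\le\Phi(a^*a)$. If equality holds for some $a$, then $\Phi(ba)=\Phi(b)\Phi(a)$ for all $b$. Indeed, for a Stinespring dilation $\Phi=V^*\rho(\cdot)V$, equality means that $(1-VV^*)\rho(a)V=0$.
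\end{enumerate}

\subsection{Left cancellative categories}

We identify a small category $P$ with its set of morphisms, and its set of objects $P^0$ with the identities. The product $pq$ is defined when the source $\sr(p)$ equals the range $\rg(q)$. A monoid is a category with one object. \emph{Throughout the paper $P$ is left cancellative}, so that $pq=pq'$ implies $q=q'$. It is \emph{cancellative} if in addition $pt=qt$ implies $p=q$.

Each $p\in P$ defines a bijection $t\mapsto pt$ from $\sr(p)P$ onto $pP$, also denoted by $p$. These partial bijections of $P$, together with their inverses and the empty map, generate an inverse semigroup $I_\ell$, the \emph{left inverse hull} \cite{Spi20, Li23}. For $g\in I_\ell$ the domain $\dom g$ is a right ideal, and $g(rt)=g(r)t$ for $r\in\dom g$. These domains are the \emph{constructible} right ideals, and we denote their collection by $\J$. It contains every $pP$ and is closed under finite intersections. If $Y=\dom h$ and $g\in I_\ell$, then
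\[
g^{-1}(Y):=\{r\in\dom g: g(r)\in Y\}=\dom(hg)\in\J .
\]
The letter $\Y$ always denotes a finite subset of $\J$.

\subsection{Product systems}

We use the concrete form of the definition, as in \cite{KP26}. A \emph{product system} over $P$ is a family $X=(X_p)_{p\in P}$ of closed subspaces of a $\ca$-algebra such that $X_v$ is a $\ca$-subalgebra for every $v\in P^0$, and
\[
X_pX_q\subseteq X_{pq},\qquad X_p^*X_{pq}\subseteq X_q \qquad\text{if } \sr(p)=\rg(q),
\]
while $X_pX_q=0$ otherwise. A \emph{homogeneous vector} is an element of some $X_p$, and its degree $p$ is regarded as part of the data. The \emph{coefficient algebra} $\A$ is the $c_0$-direct sum of the $X_v$, $v\in P^0$. Each $X_p$ is a Hilbert $\A$-module with $\ip{\xi,\eta}=\xi^*\eta$.

The \emph{Fock module} is $\F=\bigoplus_{p\in P}X_p$, and $\F_0$ denotes its subspace of finitely supported vectors. For $\zeta\in X_p$, left cancellation ensures that $\lambda(\zeta)\xi=\zeta\xi$ defines an operator $\lambda(\zeta)\in\cL(\F)$. Its adjoint sends $\xi\in X_{pt}$ to $\zeta^*\xi\in X_t$ and vanishes on $X_r$ for $r\notin pP$. The \emph{Toeplitz algebra} $\T_X$ is the $\ca$-algebra generated by these operators, and the \emph{tensor algebra} $\T_X^+$ is their closed linear span.

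A product system in the sense of Fowler \cite{Fow02} consists of correspondences with associative unitary maps $X_p\otimes X_q\to X_{pq}$. It becomes a product system in the above sense when identified with its image under the Fock representation. We do not assume that $X_pX_q$ spans a dense subspace of $X_{pq}$, and we impose no condition on the left actions.

\subsection{Representations and gauge expectations}

A \emph{representation} $\pi$ of $X$ is a family of linear maps from the $X_p$ into a $\ca$-algebra, which are $*$-homomorphisms on the $X_v$, such that $\pi(\xi)\pi(\eta)=\pi(\xi\eta)$ for all homogeneous $\xi,\eta$, and
\[
\pi(\zeta)^*\pi(\xi)=\pi(\zeta^*\xi)\qquad(\zeta\in X_p,\ \xi\in X_{pt}).
\]
It is \emph{injective} if it is faithful on $\A$, in which case it is isometric on each $X_p$. We write $\ca(\pi)$ for the $\ca$-algebra it generates, and we extend $\pi$ linearly to $\F_0$. The map $\lambda$ is a representation.

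A \emph{word} $w$ is a formal product of letters $\zeta$ and $\zeta^*$ with $\zeta$ homogeneous, and a \emph{polynomial} is a formal linear combination of words. Both can be evaluated in any representation. Replacing $\zeta\in X_p$ by $p$ and $\zeta^*$ by $p^{-1}$ turns $w$ into an element $g\in I_\ell$, the \emph{shape} of $w$. Let $\xi\in X_r$. If $r\notin\dom g$ then $\lambda(w)\xi=0$. If $r\in\dom g$, then induction on the length of $w$ gives
\begin{equation}\label{eq:word}
\lambda(w)\xi=w\xi\in X_{g(r)}\qquad\text{and}\qquad \pi(w)\pi(\xi)=\pi(\lambda(w)\xi)
\end{equation}
for every representation $\pi$. Here $w\xi$ is the product in the ambient $\ca$-algebra.

\begin{definition}
A representation $\pi$ \emph{admits a gauge expectation} if there are a $\ca$-algebra $D$, a faithful $*$-homomorphism $\sigma\colon\A\to D$ and a c.c.p.\ map $E\colon\ca(\pi)\to D$ such that
\begin{equation}\label{eq:gauge}
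E\big(\pi(x)^*\pi(y)\big)=\sigma(\ip{x,y})\qquad(x,y\in\F_0).
\end{equation}
We say that a quotient $\T_X/I$ admits a gauge expectation if the representation $\xi\mapsto\lambda(\xi)+I$ does.
\end{definition}

Such a representation is automatically injective. Conversely, if $P$ is a submonoid of a group and $\pi$ is injective and compatible with a gauge coaction, then the expectation onto the fixed point algebra satisfies \eqref{eq:gauge}.

We fix a faithful non-degenerate representation $\sigma\colon\A\to B(H)$, put $K=\F\otimes_\sigma H$, and regard $\cL(\F)$ as a subalgebra of $B(K)$. Let $\fE$ be the set of all c.c.p.\ maps $E\colon B(K)\to B(H)$ that satisfy \eqref{eq:gauge} for $\pi=\lambda$. Since $\A=\bigoplus_v X_v\subseteq\F$, there is an isometry $W\colon H\to K$ with $W\sigma(a)h=a\otimes h$. It satisfies
\begin{equation}\label{eq:vacuum}
\lambda(x)Wh=x\otimes h\qquad(x\in\F_0,\ h\in H),
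\end{equation}
so the compression $b\mapsto W^*bW$ belongs to $\fE$.

\section{The $\ca$-envelope of the tensor algebra}\label{S:envelope}

In this section $X$ is a product system over a left cancellative small category $P$. Right cancellation is not used before Lemma~\ref{L:expectation}. We begin by constructing the covariance algebra. The following definition adapts that of \cite{Seh19}, where the right ideals are the sets $gP\cap P$ for $g$ in an ambient group.

\begin{definition}
Let $Y\in\J$ and $\xi\in X_r$. We say that $\xi$ \emph{avoids} $Y$ if $\xi X_t=0$ whenever $rt\in Y$. We say that $\xi$ \emph{decides} $Y$ if $r\in Y$ or $\xi$ avoids $Y$. Let $X_r^\Y$ be the set of vectors in $X_r$ that decide every $Y\in\Y$, and put
\[
\F_\Y=\bigoplus_{r\in P}X_r^\Y\subseteq\F .
\]
\end{definition}

The spaces $\F_\Y$ decrease as $\Y$ increases.

\begin{lemma}\label{L:decide}
Let $\Y\subseteq\J$ be finite.
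\begin{enumerate}[\upshape(a)]
\item $X_r^\Y$ is a closed submodule of $X_r$ that is invariant under $\cL(X_r)$.
\item For every homogeneous $\xi\ne0$ there is a homogeneous $\eta$ such that $0\neq\xi\eta\in\F_\Y$.
\item The left action of $\A$ on $\F_\Y$ is faithful.
\item If $w$ is a word of shape $g$ and $\Y'=\{g^{-1}(Y):Y\in\Y\}$, then $\lambda(w)\F_{\Y'}\subseteq\F_\Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition $\xi X_t=0$ defines a closed subspace of $X_r$, which is a submodule because $\A X_t\subseteq X_t$. The condition is equivalent to $\eta^*\ip{\xi,\xi}\eta=0$ for all $\eta\in X_t$. It therefore passes from $\xi$ to $d\xi$ for $d\in\cL(X_r)$, since $\ip{d\xi,d\xi}\le\|d\|^2\ip{\xi,\xi}$.

(b) If $\xi\in X_r$ decides $Y$, then so does $\xi\eta$ for every $\eta\in X_t$. This holds because $Y$ is a right ideal and $\xi\eta X_u\subseteq\xi X_{tu}$. It is therefore enough to treat the members of $\Y$ one at a time. If $\xi$ avoids $Y$, take $\eta=\ip{\xi,\xi}$. Otherwise there is $\eta\in X_t$ with $rt\in Y$ and $\xi\eta\ne0$.

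(c) Let $a\in\A$ have a non-zero component $a_v$. By (b) there is $\eta$ with $0\ne a_v^*\eta\in\F_\Y$. Then $\lambda(a)(a_v^*\eta)=a_va_v^*\eta\neq0$.

(d) Suppose that $\xi\in X_r$ decides $g^{-1}(Y)$. We may assume that $r\in\dom g$, so that $\lambda(w)\xi=w\xi\in X_{g(r)}$. If $r\in g^{-1}(Y)$, then $g(r)\in Y$. Otherwise $\xi$ avoids $g^{-1}(Y)$. In that case $g(r)t\in Y$ implies $rt\in g^{-1}(Y)$, and hence $w\xi X_t=0$.
\end{proof}

For $b\in M_n(\T_X)\subseteq\cL(\F^n)$ we define
\begin{equation}\label{eq:seminorm}
\|b\|_\partial=\inf_\Y\big\|\,b|_{\F_\Y^n}\big\| .
\end{equation}
The infimum is a decreasing limit, so this is a seminorm, and it is dominated by the norm.

\begin{lemma}\label{L:seminorm}
The set $J_X=\{b\in\T_X:\|b\|_\partial=0\}$ is an ideal, and $\|\cdot\|_\partial$ is the quotient norm of $M_n(\T_X/J_X)$ for every $n$.
\end{lemma}

\begin{proof}
Suppose that the entries of $c\in M_n(\T_X)$ are polynomials in $\lambda$. By Lemma~\ref{L:decide}(d), for each $\Y$ we have $c\F_{\Y'}^n\subseteq\F_\Y^n$ for all large $\Y'$. Hence $\|bc\|_\partial\le\|b\|_\partial\|c\|_\partial$, and this extends to all $c$ by continuity. From $\|bx\|^2\le\|x\|\,\|b^*bx\|$ we get $\|b\|_\partial^2\le\|b^*b\|_\partial$. Together these inequalities show that $\|\cdot\|_\partial$ is a $\ca$-seminorm. Its kernel is $M_n(J_X)$, because $\max_{i,j}\|b_{ij}\|_\partial\le\|b\|_\partial\le\sum_{i,j}\|b_{ij}\|_\partial$. The claim follows from the uniqueness of the norm on a $\ca$-algebra.
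\end{proof}

\begin{definition}
The (reduced) \emph{covariance algebra} of $X$ is $\cO_X^r=\T_X/J_X$. We write $j(\xi)=\lambda(\xi)+J_X$. A representation $\pi$ of $X$ is \emph{weakly covariant} if
\[
\pi(\zeta)^*\pi(\xi)=0\quad\text{whenever $\zeta\in X_p$ and $\xi$ is homogeneous and avoids $pP$.}
\]
\end{definition}

The Fock representation is weakly covariant. Indeed, if $\xi\in X_r$ avoids $pP$ and $\eta\in X_t$, then either $rt\notin pP$ or $\xi\eta=0$, so that $\lambda(\zeta)^*\lambda(\xi)\eta=0$. Hence every representation that factors through $\T_X$ is weakly covariant. When all left actions are injective, the condition says only that $\pi(X_p)^*\pi(X_r)=0$ if $pP\cap rP=\emptyset$.

The next lemma is the basis of the proof. For the fixed point algebra of a gauge coaction the idea goes back to Sehnem \cite{Seh19, Seh22}. The point here is that it applies to all polynomials.

\begin{lemma}\label{L:key}
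For every polynomial $f$ there is a finite set $\Y(f)\subseteq\J$ such that
\[
\pi(f)\pi(x)=\pi(\lambda(f)x)\qquad(x\in\F_0\cap\F_{\Y(f)})
\]
for every weakly covariant representation $\pi$.
\end{lemma}

\begin{proof}
By linearity we may assume that $f$ is a word and that $x=\xi\in X_r$. For a letter $\zeta$ take $\Y(\zeta)=\emptyset$. For a letter $\zeta^*$ with $\zeta\in X_p$ take $\Y(\zeta^*)=\{pP\}$. If $r\in pP$, the identity is \eqref{eq:word}. If $r\notin pP$, then $\xi$ avoids $pP$ and both sides are zero.

Now let $f=w_1w_2$, where $w_2$ has shape $g$, and put
\[
\Y(f)=\Y(w_2)\cup\{g^{-1}(Y):Y\in\Y(w_1)\}.
\]
If $\xi\in\F_{\Y(f)}$, then $\lambda(w_2)\xi\in\F_{\Y(w_1)}$ by Lemma~\ref{L:decide}(d). By induction on the length,
$\pi(w_1)\pi(w_2)\pi(\xi)=\pi(w_1)\pi(\lambda(w_2)\xi)=\pi(\lambda(f)\xi)$.
\end{proof}

Part (a) of the following lemma is essentially the argument of \cite[Proposition 3.1]{Seh22}.

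\begin{lemma}\label{L:estimate}
Let $\pi$ be a representation that admits a gauge expectation.
\begin{enumerate}[\upshape(a)]
\item $\|\lambda(f)\|\le\|\pi(f)\|$ for every matrix $f$ with entries in $\F_0$.
\item If $\pi$ is weakly covariant, there is a surjective $*$-homomorphism $\ca(\pi)\to\cO_X^r$ that sends $\pi(\xi)$ to $j(\xi)$ for all homogeneous $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an $n\times n$ matrix of polynomials, let $x\in\F_0^n$, and put $y=\lambda(f)x\in\F_0^n$. Suppose that $\pi(f)\pi(x)=\pi(y)$ as columns. Then
\[
\sum_i\pi(y_i)^*\pi(y_i)\le\|\pi(f)\|^2\sum_i\pi(x_i)^*\pi(x_i).
\]
Applying the gauge expectation gives $\ip{y,y}\le\|\pi(f)\|^2\ip{x,x}$, and so
\[
\|\lambda(f)x\|\le\|\pi(f)\|\,\|x\|.
\]
In case (a) the supposition holds for every $x\in\F_0^n$. In case (b), with $n=1$, it holds for every $x\in\F_0\cap\F_{\Y(f)}$ by Lemma~\ref{L:key}. These vectors are dense in $\F_{\Y(f)}$, so $\|j(f)\|=\|\lambda(f)\|_\partial\le\|\pi(f)\|$ for every polynomial $f$.
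\end{proof}

\begin{lemma}\label{L:Phi}
If $I$ is a boundary ideal for $\T_X^+$ in $\T_X$, then there is a c.c.p.\ map $\Phi\colon B(K)\to B(K)$ that vanishes on $I$ and satisfies
\[
\Phi(\lambda(x))=\lambda(x),\qquad\Phi(b\lambda(x))=\Phi(b)\lambda(x)\qquad(x\in\F_0,\ b\in B(K)).
\]
Moreover $E\circ\Phi\in\fE$ for every $E\in\fE$.
\end{lemma}

\begin{proof}
The map $a+I\mapsto a$, $a\in\T_X^+$, is a completely contractive homomorphism into $B(K)$. By (E1) it extends to a c.c.p.\ map on $\T_X/I$. Compose this with the quotient map and extend once more to obtain $\Phi$ on $B(K)$. Then $\Phi$ vanishes on $I$ and fixes $\T_X^+$. For homogeneous $\xi$ we have $\lambda(\xi)^*\lambda(\xi)=\lambda(\xi^*\xi)\in\T_X^+$, so (E2) gives $\Phi(b\lambda(\xi))=\Phi(b)\lambda(\xi)$. In particular $\Phi$ fixes $\lambda(x)^*\lambda(y)$ for $x,y\in\F_0$, which proves the last claim.
\end{proof}

\begin{proposition}\label{P:boundary}
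An ideal $I$ of $\T_X$ is a boundary ideal for $\T_X^+$ if and only if $\T_X/I$ admits a gauge expectation. Every boundary ideal is contained in $J_X$, so $\cO_X^r$ is a quotient of $\cenv(\T_X^+)$.
\end{proposition}

\begin{proof}
If $\T_X/I$ admits a gauge expectation, then $I$ is a boundary ideal by Lemma~\ref{L:estimate}(a). Conversely, let $I$ be a boundary ideal and take $\Phi$ as in Lemma~\ref{L:Phi}. Then $W^*\Phi(\cdot)W$ belongs to $\fE$ and vanishes on $I$, so it induces a gauge expectation on $\T_X/I$. The representation of $X$ in $\T_X/I$ is weakly covariant, and so Lemma~\ref{L:estimate}(b) gives $I\subseteq J_X$.
\end{proof}

It remains to produce a gauge expectation on $\cO_X^r$. Let $\D=\prod_r\cL(X_r)\subseteq\cL(\F)$ be the algebra of diagonal operators, and let $\Delta\colon\cL(\F)\to\D$ be compression to the diagonal. By Lemma~\ref{L:decide}(a),
\[
\|d\|_\partial=\inf_\Y\ \sup_r\big\|\,d_r|_{X_r^\Y}\big\|
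\]
is a decreasing limit of $\ca$-seminorms on $\D$. It is therefore a $\ca$-seminorm, and we let $N$ be its kernel. Since $\|\Delta(b)\|_\partial\le\|b\|_\partial$ for $b\in\T_X$, the map $\Delta$ induces a c.c.p.\ map
\[
E_X\colon\cO_X^r\longrightarrow\D/N .
\]

\begin{lemma}\label{L:expectation}
If $P$ is cancellative, then $E_X$ is a gauge expectation for $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:decide}(c), $\A$ acts isometrically on every $\F_\Y$. Hence $a\mapsto\lambda(a)+N$ is a faithful $*$-homomorphism of $\A$ into $\D/N$. Let $\xi\in X_p$ and $\eta\in X_q$. If $p=q$, then $\lambda(\xi)^*\lambda(\eta)=\lambda(\ip{\xi,\eta})$ is diagonal. If $p\ne q$, then $\lambda(\xi)^*\lambda(\eta)$ either annihilates $X_r$ or maps it into $X_{r'}$, where $pr'=qr$. Right cancellation excludes $r'=r$, so $\Delta(\lambda(\xi)^*\lambda(\eta))=0$.
\end{proof}

A representation $\rho$ is \emph{co-universal} for a class of representations if it belongs to the class and, for each $\pi$ in the class, there is a $*$-homomorphism $\ca(\pi)\to\ca(\rho)$ that sends $\pi(\xi)$ to $\rho(\xi)$.

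\begin{theorem}\label{T:main}
Let $P$ be a cancellative small category and let $X$ be a product system over $P$. Then the following $\ca$-algebras exist and are canonically isomorphic:
\begin{enumerate}[\upshape(i)]
\item the $\ca$-envelope $\cenv(\T_X^+)$ of the tensor algebra;
\item the co-universal $\ca$-algebra for weakly covariant representations of $X$ that admit a gauge expectation;
\item the covariance algebra $\cO_X^r$.
\end{enumerate}
The Shilov ideal of $\T_X^+$ in $\T_X$ is $J_X$, and the image of any $b\in M_n(\T_X)$ in $M_n(\cenv(\T_X^+))$ has norm $\inf_\Y\|b|_{\F_\Y^n}\|$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:expectation} and Proposition~\ref{P:boundary}, $J_X$ is a boundary ideal that contains every boundary ideal. This identifies (i) with (iii), and Lemma~\ref{L:seminorm} gives the norm. The representation $j$ is weakly covariant and admits a gauge expectation, so it is co-universal by Lemma~\ref{L:estimate}(b).
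\end{proof}

The algebra $\cO_X^r$ has the uniqueness properties expected of a covariance algebra. By its \emph{core} we mean the closed span of the elements $j(w)$ for which the shape of $w$ is the identity map on its domain. For a submonoid of a group this is the fixed point algebra of the gauge coaction.

\begin{corollary}\label{C:unique}
Let $P$ be cancellative and let $\rho$ be a $*$-representation of $\cO_X^r$.
\begin{enumerate}[\upshape(a)]
\item $\rho$ is faithful if and only if $\rho\circ j$ admits a gauge expectation.
\item If $\rho$ is faithful on $j(\A)$, then it is faithful on the core.
\item The map $E_X$ is faithful.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from co-universality. For (b), put $\pi=\rho\circ j$ and let $f$ be a linear combination of words whose shapes are identity maps. Then $\lambda(f)\in\D$. Since $\pi$ is isometric on each fibre, Lemma~\ref{L:key} gives
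\[
\|\lambda(f)\xi\|=\|\pi(f)\pi(\xi)\|\le\|\pi(f)\|\,\|\xi\|\qquad(\xi\in X_r^{\Y(f)}).
\]
Hence $\|j(f)\|\le\|\pi(f)\|$.

For (c), let $I=\{b\in\T_X:\Delta(b^*b)\in N\}$. This is a closed left ideal containing $J_X$. We have
\[
\|\Delta(b^*b)\|_\partial=\inf_\Y\ \sup\{\|b\xi\|^2:\xi\in\F_\Y\text{ homogeneous},\ \|\xi\|\le1\},
\]
so Lemma~\ref{L:decide}(d) shows that $I$ is also a right ideal. By (E2), $E_X$ vanishes on $I/J_X$. Thus $\T_X/I$ admits a gauge expectation, and $I\subseteq J_X$ by Proposition~\ref{P:boundary}.
\end{proof}

\begin{remark}
For a Fowler product system over a submonoid of a group, comparing Theorem~\ref{T:main} with \cite[Theorem 5.1]{Seh22} shows that $\cO_X^r$ is the reduced form of Sehnem's covariance algebra. In the setting of \cite{DK20} every Nica-covariant representation factors through $\T_X$ and is therefore weakly covariant, so (ii) is the algebra of \cite{CLSV11}. Weak covariance cannot be omitted from (ii). For instance, the representation of the free monoid on two generators in the reduced $\ca$-algebra of the free group admits a gauge expectation, but its unitary generators cannot be mapped to the Cuntz isometries.
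\end{remark}

\section{Product systems without right cancellation}\label{S:left}

By Proposition~\ref{P:boundary}, the covariance algebra is a quotient of the $\ca$-envelope for every left cancellative $P$. We first show that Theorem~\ref{T:main} covers all categories for which the two always agree.

\begin{theorem}\label{T:sharp}
For a left cancellative small category $P$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $P$ is right cancellative;
\item the canonical map $\cenv(\T_X^+)\to\cO_X^r$ is an isomorphism for every product system $X$ over $P$;
\item $\T_X^+\cap J_X=0$ for every Fowler product system $X$ over $P$ with commutative coefficient algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Suppose that (i) fails, say $pt=qt$ with $p\ne q$. For $m\in P$ let $X_m=c_0(\sr(m)P)$, with inner product $\ip{\xi,\xi'}=\bar\xi\xi'\in X_{\sr(m)}$. For composable $m,n$ and $\xi\in X_m$, $\eta\in X_n$, define $\xi\eta\in X_{mn}$ by
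\[
(\xi\eta)(u)=\xi(nu)\,\eta(u)\qquad(u\in\sr(n)P).
\]
This multiplication is associative and satisfies $\ip{\xi\eta,\xi'\eta'}=\ip{\eta,\ip{\xi,\xi'}\eta'}$. The point mass at $u$ in $X_{mn}$ is the product of the point masses at $nu$ in $X_m$ and at $u$ in $X_n$. So $X$ is a Fowler product system, and its coefficient algebra is $c_0(P)$.

Let $\zeta_p\in X_p$ and $\zeta_q\in X_q$ be the point masses at $t$, and put $b=\lambda(\zeta_p)-\lambda(\zeta_q)\in\T_X^+$. Then $b\ne0$, since $b$ sends the point mass at $t$ in $X_{\sr(p)}$ to $\zeta_p-\zeta_q$, and these two vectors have different degrees.

We claim that $b$ vanishes on $\F_{\{tP\}}$. Let $\xi\in X_n$ decide $tP$. We may assume that $\rg(n)=\sr(p)$. The vectors $\zeta_p\xi\in X_{pn}$ and $\zeta_q\xi\in X_{qn}$ are given by the same function, which equals $\xi(u)$ if $nu=t$ and is zero elsewhere. If $n\in tP$, then $pn=qn$ and so $b\xi=0$. Otherwise $\xi$ avoids $tP$. If $nu=t$, we then have $\xi X_u=0$, and multiplying $\xi$ by the point mass at $\sr(u)$ in $X_u$ shows that $\xi(u)=0$. So again $b\xi=0$. Hence $b\in J_X$ and (iii) fails.
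\end{proof}

We now determine the $\ca$-envelope in general. For $Y\in\J$ let $Q_Y\in\cL(\F)$ be the projection onto $\bigoplus_{r\in Y}X_r$. The following definition is patterned on the maximal measures of Choquet theory and the maximal dilations of Dritschel and McCullough \cite{DM05}. In our setting maximality needs to be tested only on these commuting projections.

\begin{definition}
For $E,E'\in\fE$ write $E\preceq E'$ if $E(Q_Y)\le E'(Q_Y)$ for all $Y\in\J$. We call $E$ \emph{maximal} if $E\preceq E'$ implies $E'\preceq E$.
\end{definition}

The set $\fE$ is non-empty and compact in the point-ultraweak topology, and a cluster point of an increasing net is an upper bound for that net. Maximal elements therefore exist by Zorn's lemma.

\begin{theorem}\label{T:maximal}
Let $X$ be a product system over a left cancellative small category, and let $E$ be any maximal element of $\fE$. Then the Shilov ideal of $\T_X^+$ is the largest ideal of $\T_X$ on which $E$ vanishes. Equivalently, $\cenv(\T_X^+)$ is the image of $\T_X$ under the minimal Stinespring representation of $E|_{\T_X}$.
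\end{theorem}

\begin{proof}
Every ideal on which $E$ vanishes is a boundary ideal, by Proposition~\ref{P:boundary}. So it suffices to show that $E$ vanishes on the Shilov ideal $I$. Take $\Phi$ as in Lemma~\ref{L:Phi}. We will prove that $E\circ\Phi=E$ on $\T_X$.

Fix $Y\in\J$ and write $Q=Q_Y$. If $\xi\in X_r$ with $r\in Y$, then $Q\lambda(\xi)=\lambda(\xi)$, and hence $\Phi(Q)\lambda(\xi)=\lambda(\xi)$. By \eqref{eq:vacuum} the ranges of these operators $\lambda(\xi)$ span a dense subspace of $QK$. Thus $\Phi(Q)Q=Q$ and
\begin{equation}\label{eq:Q}
\Phi(Q)-Q=(1-Q)\Phi(Q)(1-Q)\ge0 .
\end{equation}
It follows that $E\preceq E\circ\Phi$. By maximality,
\begin{equation}\label{eq:EQ}
E\big(\Phi(Q_Y)-Q_Y\big)=0\qquad(Y\in\J).
\end{equation}

Now let $b=\lambda(w)$ for a word $w$ of shape $g$, and let $Q=Q_{\dom g}$, so that $b=bQ$. If $\xi\in X_r$ with $r\in\dom g$, then $b\lambda(\xi)\in\T_X^+$ by \eqref{eq:word}. Therefore
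\[
\Phi(b)\lambda(\xi)=\Phi(b\lambda(\xi))=b\lambda(\xi),
\]
and so $\Phi(b)Q=bQ=b$. Put $d=\Phi(b)-b=\Phi(b)(1-Q)$. Using (E2), the inequality $b^*b\le\|b\|^2Q$ and \eqref{eq:Q}, we obtain
\[
d^*d\le(1-Q)\Phi(b^*b)(1-Q)\le\|b\|^2\big(\Phi(Q)-Q\big).
\]
By \eqref{eq:EQ} we have $E(d^*d)=0$, and so $E(d)=0$ by (E2). The elements $\lambda(w)$ span a dense subspace of $\T_X$, so $E\circ\Phi=E$ on $\T_X$. Since $\Phi$ vanishes on $I$, so does $E$.
\end{proof}

Let $\lambda_p$ be the partial isometry $\delta_t\mapsto\delta_{pt}$ on $\ell^2(P)$. The \emph{trivial} product system is $X_p=\bC\lambda_p$. Its coefficient algebra is $c_0(P^0)$, and we may take $K=\ell^2(P)$. Its Toeplitz algebra $\ca_\lambda(P)$ contains the projections $Q_Y$, and its tensor algebra $\A_\lambda(P)$ is the \emph{operator algebra of $P$}.

\begin{corollary}
Let $P$ be a countable left cancellative monoid and let $(Y_k)$ enumerate $\J$. Among the states $\varphi$ of $\ca_\lambda(P)$ with $\varphi(\lambda_p^*\lambda_q)=\delta_{p,q}$ for all $p,q$, choose any one that maximizes $\sum_k2^{-k}\varphi(Q_{Y_k})$. Then $\cenv(\A_\lambda(P))$ is the image of $\ca_\lambda(P)$ under the GNS representation of $\varphi$.
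\end{corollary}

\begin{proof}
Any state extension of $\varphi$ to $B(\ell^2(P))$ is a maximal element of $\fE$.
\end{proof}

\section{Boundary quotients of cancellative categories}\label{S:Li}

We recall the boundary groupoid from \cite{Li23}. A \emph{filter} is a non-empty set of non-empty constructible ideals that is closed under finite intersections and under passing to larger constructible ideals. Give the set of filters the topology of pointwise convergence, and let $\partial\Omega$ be the closure of the maximal filters. This is a locally compact Hausdorff space. For $\emptyset\neq Y\in\J$ the set $\partial\Omega(Y)=\{\chi\in\partial\Omega:Y\in\chi\}$ is compact, open and non-empty. If $\chi$ is maximal and $Y\notin\chi$, then some member of $\chi$ is disjoint from $Y$. Consequently every non-empty open subset of $\partial\Omega$ contains $\partial\Omega(Y)$ for some non-empty $Y\in\J$.

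The \emph{boundary groupoid} $\partial\G=I_\ell\ltimes\partial\Omega$ consists of the germs $[g,\chi]$ with $\dom g\in\chi$, where $[g,\chi]=[h,\chi]$ if $g$ and $h$ agree on a member of $\chi$. It is \'etale but need not be Hausdorff. The \emph{boundary quotient} of $P$ is $\ca_r(\partial\G)$. It is densely spanned by the indicator functions $V_g$ of the bisections $\{[g,\chi]:\chi\in\partial\Omega(\dom g)\}$, and $g\mapsto V_g$ preserves products, the involution and zero.

Restriction to the unit space extends to a faithful c.c.p.\ map $E_0$ from $\ca_r(\partial\G)$ into the bounded Borel functions on $\partial\Omega$. Here $E_0(V_g)(\chi)$ equals $1$ if $g$ is the identity on some member of $\chi$, and equals $0$ otherwise. The \emph{singular ideal} is
\[
J_{\mathrm{sing}}=\{b\in\ca_r(\partial\G):E_0(b^*b)\text{ vanishes outside a meagre set}\},
\]
and the \emph{essential $\ca$-algebra} is $\ca_{\mathrm{ess}}(\partial\G)=\ca_r(\partial\G)/J_{\mathrm{sing}}$. See \cite{KM21}, and also \cite{EP22}.

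Let $X$ be the trivial product system. We write $\lambda_g\in\ca_\lambda(P)$ for the partial isometry induced by $g\in I_\ell$. The module $\F_\Y$ corresponds to $\ell^2(P_\Y)$, where
\[
P_\Y=\{r\in P:\text{for each }Y\in\Y,\text{ either }r\in Y\text{ or }rP\cap Y=\emptyset\}.
\]

\begin{theorem}\label{T:Li}
Let $P$ be a cancellative small category. There is a surjective $*$-homomorphism $\kappa\colon\ca_r(\partial\G)\to\cenv(\A_\lambda(P))$ that sends $V_p$ to the image of $\lambda_p$, and its kernel is $J_{\mathrm{sing}}$. Hence
\[
\cenv(\A_\lambda(P))\cong\ca_{\mathrm{ess}}(\partial\G).
\]
\end{theorem}

\begin{proof}
The map $\lambda_p\mapsto V_p$ is a representation of $X$ that generates $\ca_r(\partial\G)$. It is weakly covariant, because $p^{-1}r$ is the empty map when $pP\cap rP=\emptyset$. If $p\ne q$, then $p^{-1}q$ has no fixed points, by right cancellation, and so $E_0(V_p^*V_q)=0$. Also $E_0(V_p^*V_p)$ is the indicator function of $\partial\Omega(\sr(p)P)$, and the sets $\partial\Omega(vP)$, $v\in P^0$, are non-empty and disjoint. Thus $E_0$ is a gauge expectation, and Theorem~\ref{T:main} provides $\kappa$.

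For a bounded function on $\partial\Omega$, let $\|\cdot\|_{\mathrm m}$ denote its essential supremum modulo meagre sets. We claim that
\begin{equation}\label{eq:compare}
\|E_0(b)\|_{\mathrm m}=\|E_X(\kappa(b))\|\qquad(b\in\ca_r(\partial\G)).
\end{equation}
By continuity we may assume that $b=\sum_g c_gV_g$ is a finite sum. Let $\Y$ be any finite family containing the domains of the maps $g$ in this sum. The diagonal of $\sum_gc_g\lambda_g$ is the function
\[
h(r)=\sum_{g\,:\,g(r)=r}c_g .
\]

Let $r\in P_\Y$ and $\chi\in\partial\Omega(rP)$. If $g(r)=r$, then $g$ is the identity on $rP\in\chi$. Conversely, suppose that $g$ is the identity on some $Y\in\chi$, and choose $rt\in Y\cap rP$. Then $rP$ meets $\dom g$, so $r\in\dom g$. Now $g(r)t=rt$, and right cancellation gives $g(r)=r$. Therefore $E_0(b)$ has the constant value $h(r)$ on the non-empty open set $\partial\Omega(rP)$.

By Lemma~\ref{L:decide}(b), every non-empty constructible ideal meets $P_\Y$. So the union of the sets $\partial\Omega(rP)$, $r\in P_\Y$, is open and dense. By Baire's theorem,
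\[
\|E_0(b)\|_{\mathrm m}=\sup_{r\in P_\Y}|h(r)| .
\]
This holds for all large $\Y$, so the right-hand side equals $\|E_X(\kappa(b))\|$. This proves \eqref{eq:compare}. Since $E_X$ is faithful by Corollary~\ref{C:unique}(c), applying \eqref{eq:compare} to $b^*b$ gives $\ker\kappa=J_{\mathrm{sing}}$.
\end{proof}

Recall that $P$ is \emph{finitely aligned} if each $pP\cap qP$ is a finite, possibly empty, union of principal right ideals. It follows by induction that the same is then true of every constructible ideal. The next result extends \cite[Theorem C]{BBD26}, which treats cancellative right LCM monoids.

\begin{corollary}\label{C:fa}
For a cancellative small category $P$, the $\ca$-envelope of $\A_\lambda(P)$ is canonically the boundary quotient if and only if $J_{\mathrm{sing}}=0$. This is the case if $\partial\G$ is Hausdorff, and it is the case if $P$ is finitely aligned.
\end{corollary}

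\begin{proof}
The first statement is Theorem~\ref{T:Li}. If every $E_0(V_g)$ is continuous, then $E_0$ takes values in the continuous functions, and $J_{\mathrm{sing}}=0$ by Baire's theorem and the faithfulness of $E_0$. Continuity holds when $\partial\G$ is Hausdorff.

Suppose that $P$ is finitely aligned and that $\dom g=r_1P\cup\dots\cup r_nP$. A maximal filter that contains $\dom g$ contains some $r_iP$, and by continuity the same holds for every $\chi\in\partial\Omega$. If $r_iP\in\chi$, then, as in the preceding proof, $g$ is the identity on a member of $\chi$ if and only if $g(r_i)=r_i$. So $E_0(V_g)$ is the indicator function of the compact open set $\bigcup_{g(r_i)=r_i}\partial\Omega(r_iP)$.
\end{proof}

\section{Examples and comparisons}\label{S:examples}

Our first example shows that the singular ideal in Theorem~\ref{T:Li} can be non-zero, so that Li's question has a negative answer. It exploits a linear relation that holds on $\ell^2(P)$ but fails in the groupoid algebra. This phenomenon was observed for left cancellative categories and monoids by Spielberg \cite[Section 11]{Spi20} and by Neshveyev and Schwartz \cite{NS}. We need it to occur on the boundary and in the presence of right cancellation.

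\begin{example}\label{E:monoid}
\emph{There is a countable cancellative monoid $P$ such that $\cenv(\A_\lambda(P))$ is simple and $\ca_r(\partial\G)$ is not.}

Let $\theta$ be a permutation of a countable set $Z$ whose cycles all have length $2$ or $3$, with infinitely many of each length. Define
\[
P=\big\langle\,\alpha,\ \beta,\ z\ (z\in Z)\ \big|\ \beta z=\alpha\,\theta(z)\ (z\in Z)\,\big\rangle .
\]
Occurrences of subwords $\beta z$ do not overlap, and replacing one of them by $\alpha\theta(z)$ creates no new ones. So each element of $P$ has a unique \emph{normal form}, namely a word with no subword $\beta z$.

\smallskip
\emph{Cancellation.} Let $w$ be a normal form and $c$ a generator. Then $cw$ is normal unless $c=\beta$ and $w=zw'$, in which case its normal form is $\alpha\theta(z)w'$. Likewise $wc$ is normal unless $c=z$ and $w=w'\beta$, in which case its normal form is $w'\alpha\theta(z)$. In both cases $w$ can be recovered from $c$ and the product. For the second case this uses $\theta(z)\neq z$. Thus $P$ is cancellative.

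\smallskip
\emph{Constructible ideals.} For distinct generators $c,c'$ we have $cP\cap c'P=\emptyset$ unless $\{c,c'\}=\{\alpha,\beta\}$. The map $g=\alpha^{-1}\beta$ is the bijection of $ZP$ given by $g(zw)=\theta(z)w$. We claim that every constructible ideal is empty or has the form $wY_0$, with $w\in P$ and $Y_0\in\{P,ZP\}$. This family contains $P$ and is closed under left multiplication, so it suffices to check that it is closed under $c^{-1}$ for each generator $c$. The sets $c^{-1}P$ and $c^{-1}(ZP)$ equal $P$ or $\emptyset$. If $w=c'w'$ with $c'$ a generator, then $c^{-1}(wY_0)$ is $w'Y_0$, or $\emptyset$, or $g^{\pm1}(w'Y_0\cap ZP)$. The last set is $ZP$ if $w'$ is the empty word, is $\theta^{\pm1}(z)w''Y_0$ if $w'=zw''$, and is empty otherwise. This proves the claim.

\smallskip
\emph{The boundary quotient is not simple.} Choose distinct $z_n\in Z$ and maximal filters $\chi_n\ni z_nP$. If $w$ is not the empty word, then $wY_0$ meets at most one of the sets $zP$. Hence $\chi_n$ converges to $\chi=\{P,ZP\}$, and so $\chi\in\partial\Omega$. The map $g^6$ is the identity on $ZP$, while none of $g,\dots,g^5$ is. Therefore
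\[
f=V_{g^6}-V_{g^2}-V_{g^3}+V_{g^5}
\]
satisfies $E_0(f)(\chi)=1$, and $f\neq0$. On the other hand, the operator $(\theta^2-1)(\theta^3-1)$ vanishes on $\ell^2(Z)$. It follows that $\lambda_{g^6}-\lambda_{g^2}-\lambda_{g^3}+\lambda_{g^5}=0$, so that $\kappa(f)=0$. Thus $\ker\kappa$ is a non-zero proper ideal.

\smallskip
\emph{The $\ca$-envelope is simple.} Let $I$ be a non-zero ideal of $\cO_X^r$, where $X$ is the trivial system. Since $E_X$ is faithful, there is $b\in I$ with $\|E_X(b)\|=1$. Choose a polynomial $f'$ with $\|b-j(f')\|<1/4$. Then there is $r\in P_{\Y(f')}$ such that
\[
\lambda(f')\delta_r=\sum_{p\in S}\mu_p\delta_p,\qquad r\in S,\quad|\mu_r|>3/4,
\]
for a finite set $S$. By Lemma~\ref{L:key}, $\lambda(f')\lambda_r=\sum_{p\in S}\mu_p\lambda_p$.

Let $t=\alpha^n\beta\alpha$, where $n$ exceeds the length of every $p\in S$. For any $p,w\in P$, the normal form of $ptw$ is the concatenation of those of $p$, $t$ and $w$. So if $ptP$ meets $rtP$, then one of the words $pt$ and $rt$ is a prefix of the other. For $p\in S\setminus\{r\}$ this is impossible. That is clear if $p$ and $r$ have the same length. Otherwise the last $\beta$ of the shorter word occupies a position where the longer word has an $\alpha$. Therefore
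\[
\lambda_{rt}^*\,\lambda(f')\,\lambda_{rt}=\sum_{p\in S}\mu_p\lambda_{rt}^*\lambda_{pt}=\mu_r1 .
\]
So $I$ contains an element within $1/4$ of $\mu_r1$. This element is invertible, and hence $I=\cO_X^r$.
\end{example}

The last example explains why Theorem~\ref{T:maximal} takes the form of an extremal problem. Without right cancellation, the $\ca$-envelope is not determined by the correspondences and the submodules $\F_\Y$.

\begin{example}\label{E:convex}
Let $P$ have three objects $u,v,w$ and four further morphisms: $t$ from $u$ to $w$, two morphisms $p,q$ from $w$ to $v$, and $m=pt=qt$. This category is left cancellative. Let $X_t=X_m=\bC^2$, and let all other fibres be $\bC$. Fix $\omega\in\bC$ with $|\omega|=1$. Let $1\in X_p$ act from $X_t$ to $X_m$ as the identity, and let $1\in X_q$ act as $U=\operatorname{diag}(1,\omega)$. Write $L_p$ and $L_q$ for the two corresponding creation operators.

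Sorting degrees by their source splits the Fock space as $H_v\oplus H_w\oplus H_u$, with dimensions $1$, $3$ and $5$. The three summands are irreducible, so $\T_X=\bC\oplus M_3\oplus M_5$. For every $\omega$ we have $\F_\J=H_u$, and so $\cO_X^r=M_5$. We claim that
\[
\cenv(\T_X^+)\cong\begin{cases}M_5,&\omega=-1,\\ M_3\oplus M_5,&\omega\ne-1.\end{cases}
\]
By Proposition~\ref{P:boundary} the Shilov ideal is contained in $\bC\oplus M_3$. It contains $\bC$, because any line in $X_m$ is invariant under $\T_X^+$ and carries a copy of its action on $H_v$.

If $\omega=-1$, let $k=2^{-1/2}(1,1)\in X_t$. Then $k$, $L_pk$ and $L_qk$ are orthonormal. They span a $\T_X^+$-invariant subspace of $H_u$ that carries a copy of the action on $H_w$. So $\bC\oplus M_3$ is a boundary ideal.

If $\omega\ne-1$, choose $c$ with $|c|=1$ such that both $c$ and $c\omega$ have negative real part. Then $L_p+cL_q$ has norm $\sqrt2$ on $H_w$, while its norm on $H_u$ is $\|1+cU\|<\sqrt2$. So $\bC\oplus M_3$ is not a boundary ideal. Thus the summand $M_3$ disappears exactly when $0$ lies in the numerical range of $U$.
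\end{example}

\end{document}
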